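\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp universal inequalities]{Sharp universal inequalities for the eigenvalues of a power of the Laplace operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{eigenvalues, polyharmonic operator, clamped plate, Yang inequality, universal inequalities, commutators}
\subjclass[2020]{35P15; 35J40}

\begin{abstract}
We prove an abstract commutator inequality which contains the formula of Ilias and Makhoul and holds under a necessary and sufficient condition on its weights. It implies that the $l$-th roots of the Dirichlet eigenvalues of $(-\Delta)^l$ on a bounded domain of $\R^n$ satisfy Yang's inequality with the constant $4/n$. This constant is optimal for every $l$, every $n$ and every domain. For the clamped plate we raise the exponent from $1/2$ to $1/\sqrt2$, again with the optimal constant. In the last section we show that, for large $l$, the eigenvalues themselves do not always satisfy Yang's inequality with the Weyl constant $4l/n$, and that no positive exponent works for all $l$. The conjectured constant $8/n$ for the plate is not settled.
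\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain and $l\ge1$ an integer. We study the problem
\begin{equation}\label{pol}
\begin{cases}
(-\Delta)^lu=\lambda u&\text{in }\Omega,\\
u=\dfrac{\partial u}{\partial\nu}=\dots=\dfrac{\partial^{l-1}u}{\partial\nu^{l-1}}=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
in the weak sense in $H_0^l(\Omega)$. Its eigenvalues are denoted by
$$0<\lambda_1\le\lambda_2\le\dots\to+\infty .$$
An inequality between them is called universal if it does not involve $\Omega$. We first recall the results closest to ours.

For $l=1$, the bounds of Payne, P\'olya and Weinberger \cite{PPW} and of Hile and Protter \cite{HP} follow from Yang's inequality \cite{Yang,CY2}
\begin{equation}\label{yang}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\frac4n\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i .
\end{equation}

For $l=2$ (the clamped plate), it was proved in \cite{PPW} that $\lambda_2/\lambda_1\le1+8(n+2)/n^2$. Hile and Yeh \cite{HY} lowered this to $7.103$ for $n=2$ and to $4.792$ for $n=3$. Inequalities of Yang type are due to Cheng and Yang \cite{CY1}; see also \cite{WX} and the more recent \cite{JPWH}.

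For general $l$, following work of Hook \cite{Hook} and of Chen and Qian \cite{CQ}, the inequality
\begin{equation}\label{cim}
\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le\Big(\frac{4l}n+\frac{8l(l-1)}{n^2}\Big)\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i
\end{equation}
was obtained by Cheng, Ichikawa and Mametsuka \cite{CIM} and by Jost, Li-Jost, Wang and Xia \cite{JLWX}.

To measure what is lost in \eqref{cim}, consider for $\theta>0$ the statement
\begin{equation}\tag{$Y_\theta$}
\sum_{i=1}^k(\lambda_{k+1}^\theta-\lambda_i^\theta)^2\le\frac{4l\theta}{n}\sum_{i=1}^k(\lambda_{k+1}^\theta-\lambda_i^\theta)\lambda_i^\theta\qquad(k\ge1).
\end{equation}
Weyl's law gives $\lambda_k^\theta\sim ck^b$ with $b=2l\theta/n$. The quotient of the two sums therefore tends to
$$\int_0^1(1-t^b)^2dt\Big/\int_0^1(1-t^b)t^b\,dt=2b .$$
So the constant in $(Y_\theta)$ cannot be lowered, on any domain. In particular \eqref{yang} is an asymptotic equality, whereas \eqref{cim} is not when $l\ge2$. Cheng and Wei \cite{CW} conjectured that $(Y_1)$, with its constant $8/n$, holds for the clamped plate (see also \cite[Conjecture 1.1]{CCW}). Their aim was a universal upper bound for $\lambda_k/\lambda_1$ of the correct order in $k$. To our knowledge, $(Y_\theta)$ has not been proved for any $\theta>0$ when $l\ge2$.

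The algebraic approach to such inequalities was developed by Hook \cite{Hook}, Harrell and Stubbe \cite{HS}, Levitin and Parnovski \cite{LP} and Ashbaugh and Hermi \cite{AH}. Ilias and Makhoul \cite[Theorem 2.1]{IM} proved a general formula for a self-adjoint operator $A$ with eigenvectors $u_i$, symmetric operators $B_p$ and skew-symmetric operators $T_p$. For $\lambda_k<\lambda_{k+1}$ it reads
\begin{multline}\label{im}
\Big(\sum_{i=1}^k\sum_{p=1}^nf(\lambda_i)\langle[T_p,B_p]u_i,u_i\rangle\Big)^2\\
\le4\Big(\sum_{i=1}^k\sum_{p=1}^ng(\lambda_i)\langle[A,B_p]u_i,B_pu_i\rangle\Big)\Big(\sum_{i=1}^k\sum_{p=1}^nh(\lambda_i)\|T_pu_i\|^2\Big).
\end{multline}
Here $f,g>0$, $h(x)=f(x)^2/\big(g(x)(\lambda_{k+1}-x)\big)$, and it is assumed that
\begin{equation}\label{imcond}
\big(f(x)-f(y)\big)^2\le\big(h(x)+h(y)\big)\big(g(x)-g(y)\big)(y-x)\qquad(x,y<\lambda_{k+1}).
\end{equation}
Inequality \eqref{cim} is one of its consequences.

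Our first goal is to strengthen \eqref{im}. In Theorem \ref{abstract} the weight $h$ is free, the condition on the weights is necessary and sufficient, and there is a new term, a weighted norm of $[A,B_p]u_i$. This term matters for the following reason. For problem \eqref{pol} the commutator has order $2l-1$, so the energy does not control its $L^2$ norm. The energy does control a norm of negative order, with no loss in the constant. In Section 3 we deduce:
\begin{itemize}
\item $(Y_{1/l})$ holds for all $l$ and $n$. That is, \emph{the numbers $\lambda_i^{1/l}$ satisfy Yang's inequality \eqref{yang}} (Theorem \ref{root}). Consequently
$$\lambda_{k+1}\le(1+4/n)^l\,k^{2l/n}\lambda_1,$$
which is a bound of the order sought in \cite{CW,CCW}.
\item For the clamped plate, $(Y_{1/\sqrt2})$ holds (Theorem \ref{plate}). This improves \eqref{cim} for every $k$ and $n$, and it improves the two ratio bounds of Hile and Yeh quoted above.
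\end{itemize}

One would like to have $(Y_1)$ for every $l$, that is, to delete the term $8l(l-1)/n^2$ from \eqref{cim}. In the last section we prove that this is impossible. For any $c<8$ and all large $l$, there are a dimension $n$ and a smooth domain with
$$\frac{\lambda_2}{\lambda_1}>1+\frac{4l}n+c\,\frac{l^2}{n^2}.$$
Moreover, every fixed $(Y_\theta)$ fails for large $l$, so the exponent has to tend to $0$, as it does in Theorem \ref{root}. These examples do not cover small $l$. The conjecture of Cheng and Wei for $l=2$ remains open, and we do not claim that the exponents $1/l$ and $1/\sqrt2$ are the largest possible.

\section{The abstract formulation}

Let $A$ be a self-adjoint operator on a complex Hilbert space, bounded below, with discrete spectrum $\lambda_1\le\lambda_2\le\dots$ and an orthonormal basis of eigenvectors $u_i$. We call $(B_p,T_p)_{p=1}^n$ an \emph{admissible family} if the $B_p$ are symmetric, the $T_p$ are skew-symmetric, all of them are defined on every $u_i$, and each $B_pu_i$ lies in the form domain of $A$. Put
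$$b^p_{ij}=\langle B_pu_i,u_j\rangle=\overline{b^p_{ji}},\qquad t^p_{ij}=\langle T_pu_i,u_j\rangle=-\overline{t^p_{ji}} .$$
Given numbers $\omega_j\ge0$ and $c_i\in\R$, define
\begin{align*}
C_i&=-2\sum_{p,j}\operatorname{Re}\big(b^p_{ij}\overline{t^p_{ij}}\big),&
D_i&=\sum_{p,j}(\lambda_j-\lambda_i)|b^p_{ij}|^2,\\
N_i&=\sum_{p,j}|t^p_{ij}|^2,&
E_i&=\sum_{p,j}\omega_j\big|(\lambda_j-\lambda_i)b^p_{ij}+c_it^p_{ij}\big|^2 .
\end{align*}
The first three series converge absolutely. The last may be infinite, and we set $0\cdot\infty=0$. When the commutators are defined and $\omega_j=\omega(\lambda_j)$, Parseval's identity gives
\begin{align*}
C_i&=\sum_p\langle[T_p,B_p]u_i,u_i\rangle,&D_i&=\sum_p\langle[A,B_p]u_i,B_pu_i\rangle,\\
N_i&=\sum_p\|T_pu_i\|^2,&E_i&=\sum_p\big\|\omega(A)^{1/2}([A,B_p]+c_iT_p)u_i\big\|^2 .
\end{align*}

\begin{theorem}\label{abstract}
Let $(f_i),(g_i),(h_i),(e_i)$ be real sequences vanishing for $i>k$, with $h_i,e_i\ge0$. The inequality
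\begin{equation}\label{main}
\sum_{i=1}^kf_iC_i\le\sum_{i=1}^k\big(g_iD_i+h_iN_i+e_iE_i\big)
\end{equation}
holds for every admissible family if and only if, for all $i<j$, the quadratic form
\begin{multline*}
q_{ij}(b,t)=(g_i-g_j)(\lambda_j-\lambda_i)b^2+2(f_i-f_j)bt+(h_i+h_j)t^2\\
+e_i\omega_j\big((\lambda_j-\lambda_i)b+c_it\big)^2+e_j\omega_i\big((\lambda_j-\lambda_i)b+c_jt\big)^2
\end{multline*}
is nonnegative on $\R^2$.
\end{theorem}

\begin{proof}
As for the trace identities of \cite{HS,LP}, we pair the indices $(i,j)$ and $(j,i)$. We may assume that the right side of \eqref{main} is finite. The right side minus the left side is then the absolutely convergent sum $\sum_p\sum_{i,j}s^p_{ij}$, where, omitting $p$,
$$s_{ij}=g_i(\lambda_j-\lambda_i)|b_{ij}|^2+2f_i\operatorname{Re}(b_{ij}\overline{t_{ij}})+h_i|t_{ij}|^2+e_i\omega_j|(\lambda_j-\lambda_i)b_{ij}+c_it_{ij}|^2 .$$
Since $b_{ii}$ is real and $t_{ii}$ is imaginary, $s_{ii}\ge0$. For $i<j$, the symmetry relations give
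$$s_{ij}+s_{ji}=q_{ij}(\operatorname{Re}b_{ij},\operatorname{Re}t_{ij})+q_{ij}(\operatorname{Im}b_{ij},\operatorname{Im}t_{ij}).$$
This proves sufficiency.

Conversely, fix $i<j$ and real numbers $b,t$. Take the family whose only nonzero entries are $b^1_{ij}=b^1_{ji}=b$ and $t^1_{ij}=-t^1_{ji}=t$. For this family \eqref{main} reads $q_{ij}(b,t)\ge0$.
\end{proof}

When $c_i=0$ the theorem can be put in the product form of \eqref{im}.

\begin{corollary}\label{product}
Let $c_i=0$ for all $i$, and assume that $e_iE_i<\infty$. Suppose that, for all $i<j$,
$$G_{ij}:=(g_i-g_j)(\lambda_j-\lambda_i)+(e_i\omega_j+e_j\omega_i)(\lambda_j-\lambda_i)^2\ge0$$
and
\begin{equation}\label{cond}
(f_i-f_j)^2\le(h_i+h_j)\,G_{ij}.
\end{equation}
Then
\begin{equation}\label{prod}
\Big(\sum_{i=1}^kf_iC_i\Big)^2\le4\Big(\sum_{i=1}^k(g_iD_i+e_iE_i)\Big)\Big(\sum_{i=1}^kh_iN_i\Big).
\end{equation}
\end{corollary}

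\begin{proof}
For every real $s$, Theorem \ref{abstract} applies to the weights $(sf,s^2g,h,s^2e)$. It yields a polynomial in $s$, of degree at most two, which is nonnegative on $\R$. Its discriminant is therefore nonpositive.
\end{proof}

\begin{remark}
Take $e=0$, and take $f,g,h$ as in \eqref{im} for $i\le k$. For $i<j\le k$, condition \eqref{cond} is \eqref{imcond}. For $i\le k<j$ it reduces to $\lambda_{k+1}\le\lambda_j$. Thus \eqref{im} is a special case of \eqref{prod}. The applications below are of the opposite kind: they have $g=0$ and $e\ne0$.
\end{remark}

\section{Application to the polyharmonic operators}

Let $Q=-\Delta$ on $L^2(\R^n)$, and extend functions on $\Omega$ by zero. The operator $A$ of problem \eqref{pol} is associated with the form
$$\mathcal A(u,v)=\langle Q^{l/2}u,Q^{l/2}v\rangle,\qquad u,v\in H^l_0(\Omega).$$
No regularity of $\partial\Omega$ is needed. We choose the $u_i$ real and set
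$$B_p=x_p,\qquad T_p=\partial_p,\qquad\mu_i=\lambda_i^{1/l}.$$
This family is admissible, and integration by parts gives $C_i=n$.

We need two lemmas. The first is a case of the Heinz inequality \cite{Heinz}; we include its short proof.

\begin{lemma}\label{heinz}
If $v=\sum_j\gamma_ju_j$ is a finite sum and $0\le s\le l$, then
$$\|Q^{s/2}v\|^2\le\sum_j\mu_j^s|\gamma_j|^2 .$$
In particular, $N_i=\|\nabla u_i\|^2\le\mu_i$.
\end{lemma}

\begin{proof}
The cases $s=0$ and $s=l$ are equalities. For a self-adjoint operator $S\ge0$ and $0<\sigma<1$, the spectral theorem gives
$$\|S^{\sigma/2}v\|^2=\frac{\sin\pi\sigma}{\pi}\int_0^\infty\inf_w\big(\|S^{1/2}w\|^2+\tau\|v-w\|^2\big)\,\tau^{\sigma-2}\,d\tau .$$
Take $\sigma=s/l$. For $S=Q^l$ the infimum is over $H^l(\R^n)$. For $S=A$ the same expression is minimized over the smaller space $H^l_0(\Omega)$.
\end{proof}

The second lemma estimates the new term $E_i$.

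\begin{lemma}\label{bessel}
For every $l\ge1$ and every $i$,
\begin{equation}\label{b1}
\sum_{p,j}\mu_j^{1-l}(\lambda_j-\lambda_i)^2|b^p_{ij}|^2\le4l^2\lambda_i .
\end{equation}
If $l=2$, then for every $\gamma\in\R$,
\begin{equation}\label{b2}
\sum_{p,j}\mu_j^{-1}\big|(\lambda_j-\lambda_i)b^p_{ij}+4\gamma t^p_{ij}\big|^2\le16\,(\lambda_i-2\gamma N_i+\gamma^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $[Q^l,x_p]=-2lQ^{l-1}\partial_p$, we have
$$\mathcal A(x_pu,v)-\mathcal A(u,x_pv)=-2l\langle Q^{(l-1)/2}\partial_pu,Q^{(l-1)/2}v\rangle$$
for $u,v\in C_c^\infty(\Omega)$, and by density for $u,v\in H_0^l(\Omega)$. For $u=u_i$ and $v=u_j$ the left side equals $(\lambda_j-\lambda_i)b^p_{ij}$.

Let $v_p=\sum_j\gamma_{pj}u_j$ be finite sums with real coefficients. We have $\sum_p\|Q^{(l-1)/2}\partial_pu_i\|^2=\lambda_i$. The Cauchy--Schwarz inequality and Lemma \ref{heinz} then give
$$\Big|\sum_{p,j}\gamma_{pj}(\lambda_j-\lambda_i)b^p_{ij}\Big|^2\le4l^2\lambda_i\sum_p\|Q^{(l-1)/2}v_p\|^2\le4l^2\lambda_i\sum_{p,j}\mu_j^{l-1}\gamma_{pj}^2 .$$
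This is \eqref{b1}, by duality.

If $l=2$, the same identity gives
$$(\lambda_j-\lambda_i)b^p_{ij}+4\gamma t^p_{ij}=4\langle(Q-\gamma)u_i,\partial_pu_j\rangle .$$
Now $\|(Q-\gamma)u_i\|^2=\lambda_i-2\gamma N_i+\gamma^2$. By Plancherel's theorem and Lemma \ref{heinz},
$$\Big\|\sum_p\partial_pv_p\Big\|^2\le\sum_p\|Q^{1/2}v_p\|^2\le\sum_{p,j}\mu_j\gamma_{pj}^2 .$$
Duality now gives \eqref{b2}.
\end{proof}

\subsection{The case of any order}

\begin{theorem}\label{root}
For all $l,n,k\ge1$,
\begin{equation}\label{rootineq}
\sum_{i=1}^k\big(\lambda_{k+1}^{1/l}-\lambda_i^{1/l}\big)^2\le\frac4n\sum_{i=1}^k\big(\lambda_{k+1}^{1/l}-\lambda_i^{1/l}\big)\lambda_i^{1/l}.
\end{equation}
\end{theorem}

\begin{proof}
Put $d_i=\max(\mu_{k+1}-\mu_i,0)$. We apply Corollary \ref{product} with
$$f_i=d_i^2,\qquad g_i=0,\qquad h_i=d_i,\qquad e_i=l^{-2}d_i\mu_i^{1-l},\qquad\omega_j=\mu_j^{1-l}.$$
For $i<j$, the inequality of arithmetic and geometric means gives
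$$\lambda_j-\lambda_i=(\mu_j-\mu_i)\sum_{m=0}^{l-1}\mu_i^m\mu_j^{l-1-m}\ge l\,(\mu_i\mu_j)^{(l-1)/2}(\mu_j-\mu_i).$$
Hence
$$G_{ij}\ge(d_i+d_j)(\mu_j-\mu_i)^2\ge(d_i+d_j)(d_i-d_j)^2,$$
which implies \eqref{cond}. By Lemmas \ref{heinz} and \ref{bessel}, $h_iN_i\le d_i\mu_i$ and $e_iE_i\le4d_i\mu_i$. So \eqref{prod} yields
$$\Big(n\sum_{i=1}^kd_i^2\Big)^2\le16\Big(\sum_{i=1}^kd_i\mu_i\Big)^2 .\qedhere$$
\end{proof}

Cheng and Yang \cite{CY2} proved that if a positive nondecreasing sequence $(\mu_i)$ satisfies \eqref{yang} for all $k$, then $\mu_{k+1}\le(1+4/n)k^{2/n}\mu_1$. We obtain the following.

\begin{corollary}
For all $l,n,k\ge1$,
$$\lambda_{k+1}\le\Big(1+\frac4n\Big)^lk^{2l/n}\lambda_1 .$$
\end{corollary}

\begin{remark}
The exponent $2l/n$ is that of Weyl's law. The same argument applied to \eqref{cim} gives only $2l/n+4l(l-1)/n^2$. On the other hand, for $l\ge3$ and $k=1$, inequality \eqref{cim} is better than \eqref{rootineq}. Section 4 shows that, to second order in $l/n$, it is also optimal there as $l\to\infty$.
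\end{remark}

\subsection{The case when $l=2$}

For the plate, the free parameter in \eqref{b2} allows a larger exponent.

\begin{theorem}\label{plate}
Let $l=2$ and $\theta=1/\sqrt2$. For all $n,k\ge1$,
\begin{equation}\label{plateineq}
\sum_{i=1}^k(\lambda_{k+1}^\theta-\lambda_i^\theta)^2\le\frac{4\sqrt2}{n}\sum_{i=1}^k(\lambda_{k+1}^\theta-\lambda_i^\theta)\lambda_i^\theta .
\end{equation}
\end{theorem}

\begin{proof}
Let $\kappa=2\theta-1=\sqrt2-1$, so that $1/\kappa=1+2\theta$ and $1+\kappa^2=2\sqrt2\,\kappa$. Put $y_i=\lambda_i^\theta=\mu_i^{1+\kappa}$ and $d_i=\max(y_{k+1}-y_i,0)$. In Theorem \ref{abstract} we choose $g_i=0$ and
$$f_i=\frac\kappa2d_i^2,\quad h_i=2\kappa d_i\mu_i^\kappa,\quad e_i=\frac{d_i\mu_i^{\kappa-1}}{16},\quad c_i=4\kappa\mu_i,\quad\omega_j=\frac1{\mu_j}.$$
When we apply \eqref{b2} with $\gamma=\kappa\mu_i$, the terms in $N_i$ cancel, and we find
$$h_iN_i+e_iE_i\le(1+\kappa^2)d_iy_i .$$
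Thus \eqref{main} implies \eqref{plateineq}, and it remains to prove that $q_{ij}\ge0$.

This is clear if $\lambda_i=\lambda_j$, so let $\lambda_i<\lambda_j$. Put $w=-(\lambda_j-\lambda_i)b/4$ and $m=(d_i-d_j)/(\lambda_j-\lambda_i)$. Then $q_{ij}=d_iR_{ij}+d_jR_{ji}$, where
$$R_{ij}=\frac{\mu_i^{\kappa-1}}{\mu_j}(w-\kappa\mu_it)^2+2\kappa\mu_i^\kappa t^2-4\kappa\,m\,wt$$
and $R_{ji}$ is defined with the same $w$ and $m$. Since $d_i\ge d_j\ge0$, it is enough to show that $R_{ij}\ge0$ and $R_{ij}+R_{ji}\ge0$.

Both expressions are affine in $m$ and nonnegative for $m=0$. Also $0\le m\le m_0:=(y_j-y_i)/(\lambda_j-\lambda_i)$. We may therefore take $m=m_0$. By homogeneity we may also multiply $\mu_i,\mu_j,w$ by a common positive factor. Set
$$s=\log\frac{\mu_j}{\mu_i}>0,\qquad S=\frac{\sinh\theta s}{\theta\sinh s}.$$
Since $\sinh\kappa s\le\kappa\sinh s$, we have
\begin{equation}\label{S}
S\cosh\big((1-\theta)s\big)=\frac{\sinh s+\sinh\kappa s}{2\theta\sinh s}\le1 .
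\end{equation}

\emph{The form $R_{ij}$.} Normalize $\mu_i=1$. Then $m_0=\theta M$ with $M=e^{-(1-\theta)s}S$. In the variable $w'=w-\kappa t$,
$$R_{ij}=e^{-s}w'^2-4\kappa\theta Mw't+(2\kappa-4\kappa^2\theta M)t^2 .$$
This form is nonnegative if and only if
\begin{equation}\label{first}
M^2e^s+2\theta M\le1+2\theta .
\end{equation}
Let $T=\tanh((1-\theta)s)$. By \eqref{S}, $M\le1-T$. Since $2(1-\theta^2)=1$, we also have $e^s=\big(\frac{1+T}{1-T}\big)^{1+\theta}$. Hence \eqref{first} follows from
$$(1-T)^{1-\theta}(1+T)^{1+\theta}\le1+2\theta T\qquad(0\le T<1).$$
The two sides agree at $T=0$. Their logarithmic derivatives are $(2\theta-2T)/(1-T^2)$ and $2\theta/(1+2\theta T)$. The first is at most the second, because
$$(2\theta-2T)(1+2\theta T)=2\theta-4\theta T^2\le2\theta(1-T^2).$$

\emph{The form $R_{ij}+R_{ji}$.} Normalize $\mu_i\mu_j=1$, so that $m_0=\theta S$. With $K_r=\cosh(rs/2)$,
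$$\tfrac12(R_{ij}+R_{ji})=K_\kappa w^2-2\kappa(K_{1+\kappa}+2\theta S)wt+(\kappa^2K_{2+\kappa}+2\kappa K_\kappa)t^2 .$$
Since $K_\kappa K_{2+\kappa}=K_{1+\kappa}^2+\sinh^2(s/2)$, this form is nonnegative if and only if
$$2S^2+2\,\frac{\sinh2\theta s}{\sinh s}\le\frac{1+\cosh\kappa s}{\kappa}+\frac{\cosh s-1}2 .$$
We use $S^2\le S$ and multiply by $\sinh s$. It then suffices to prove
\begin{multline*}
\frac2\theta\sinh\theta s+2\sinh2\theta s\\
\le\Big(\frac1\kappa-\frac12\Big)\sinh s+\frac{\sinh(1+\kappa)s+\sinh(1-\kappa)s}{2\kappa}+\frac{\sinh2s}4 .
\end{multline*}
The coefficients of $s^{2r+1}/(2r+1)!$ on the left and on the right are
$$2^{1-r}+2\sqrt2\cdot2^r\qquad\text{and}\qquad\sqrt2+\tfrac12+(1+\theta)2^r+\theta(1-\kappa)^{2r}+\tfrac124^r .$$
They are equal for $r=0$. For $r=1$ the first is less than $7$ and the second is greater than $7$. For $r\ge2$ the first is smaller, since $2^{1-r}<\sqrt2$ and $\frac124^r\ge2\cdot2^r$.
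\end{proof}

We can now improve the constant in \eqref{cim} for the plate.

\begin{corollary}
Let $l=2$ and $\rho=(1+4\sqrt2/n)^{\sqrt2}$. For all $k\ge1$,
$$\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)^2\le(\rho-1)\sum_{i=1}^k(\lambda_{k+1}-\lambda_i)\lambda_i,$$
and $\rho-1<8(n+2)/n^2$. In particular, $\lambda_2/\lambda_1<6.68$ for $n=2$ and $\lambda_2/\lambda_1<4.48$ for $n=3$.
\end{corollary}

\begin{proof}
Let $z=\lambda_{k+1}$ and $\eta_i=(z^\theta-\lambda_i^\theta)(z^\theta-(\rho\lambda_i)^\theta)$. Inequality \eqref{plateineq} says that $\sum_{i\le k}\eta_i\le0$. The function $\chi(x)=(z-x)/(z^\theta-x^\theta)$, extended by continuity at $x=z$, is positive and increasing. So is $\psi(x)=\chi(x)\chi(\rho x)$. Since $\eta_i\ge0$ for $\lambda_i\le z/\rho$ and $\eta_i\le0$ otherwise,
$$\sum_{i=1}^k(z-\lambda_i)(z-\rho\lambda_i)=\sum_{i=1}^k\psi(\lambda_i)\eta_i\le\psi(z/\rho)\sum_{i=1}^k\eta_i\le0 .$$
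Finally, $(1+8\theta/n)^{1/\theta}$ is strictly decreasing in $\theta$, and it equals $1+8(n+2)/n^2$ at $\theta=1/2$.
\end{proof}

\section{Failure of the constant $4l/n$ for large $l$}

In this section $C$ and the constants implicit in $O(\cdot)$ are absolute.

\begin{theorem}\label{counter}
There is $a_0$ with the following property. For every integer $a\ge a_0$ and every $l\ge l_0(a)$, there are a dimension $n\in[2al-4a^2,2al]$ and a bounded connected smooth domain $\Omega\subset\R^n$ on which
$$\frac{\lambda_2}{\lambda_1}\ge\exp\Big(\frac2a-Ca^{-5/2}\Big).$$
\end{theorem}

\begin{corollary}
Let $c<8$ and $\theta>0$. For every sufficiently large $l$, there is a bounded smooth domain in some $\R^n$ on which
$$\frac{\lambda_2}{\lambda_1}>1+\frac{4l}n+c\,\frac{l^2}{n^2}\qquad\text{and}\qquad\frac{\lambda_2}{\lambda_1}>\Big(1+\frac{4l\theta}n\Big)^{1/\theta}.$$
Thus the term $8l(l-1)/n^2$ in \eqref{cim} cannot be replaced by $cl^2/n^2$ for all $l$ and $n$. Moreover $(Y_\theta)$ fails for all large $l$, already at $k=1$.
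\end{corollary}

\begin{proof}
For fixed $a$ and $l\to\infty$, the two right sides tend to
$$1+\frac2a+\frac c{4a^2}\qquad\text{and}\qquad\exp\Big(\frac2a-\frac{2\theta}{a^2}+o(a^{-2})\Big),$$
where $o(\cdot)$ refers to $a\to\infty$. For large $a$, both limits are smaller than
$$\exp\Big(\frac2a-Ca^{-5/2}\Big)=1+\frac2a+\frac2{a^2}+O(a^{-5/2}).\qedhere$$
\end{proof}

To prove the theorem, we impose the single condition $u=0$ on a family of concentric spheres, and then imitate this condition by thin holes. Dai, Sun and Zhang \cite{DSZ} used this device, with one sphere near the boundary and $l=2$, to show that the ball does not maximize $\lambda_2/\lambda_1$. Lemma \ref{holes} is a version of their approximation for any $l$. What is specific to the present problem is the choice of radii, which are the zeros of a Bessel function, and the spectral estimates.

\subsection{A radial problem}

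Let $a\ge3$, $l\ge a^3$ and $\beta=al$. Let $Z$ be the set of positive zeros of $J_\beta$. On $(0,\infty)$ put
$$Q_\alpha=-\frac{d^2}{dr^2}+\frac{\alpha^2-1/4}{r^2},\qquad\mathcal E_\alpha(\phi)=\langle Q_\alpha^l\phi,\phi\rangle .$$
The Mellin transform $\M\phi(s)=\int_0^\infty\phi(r)r^{s-1}dr$ satisfies
\begin{equation}\label{mellinQ}
\M(Q_\alpha\phi)(s)=\big(\alpha^2-(s-\tfrac32)^2\big)\M\phi(s-2).
\end{equation}
For $\phi\in C_c^\infty(0,\infty)$, the Mellin--Parseval formula therefore gives
\begin{equation}\label{mellin}
\mathcal E_\alpha(\phi)=\frac1{2\pi}\int_\R P_\alpha(\tau)\big|\M\phi(\tfrac12-l+\mathrm i\tau)\big|^2d\tau,
\end{equation}
where
$$P_\alpha(\tau)=\prod_{m=0}^{l-1}\big((\alpha+1-l+2m)^2+\tau^2\big)=4^l\left|\frac{\Gamma\big(\frac{\alpha+1+l+\mathrm i\tau}2\big)}{\Gamma\big(\frac{\alpha+1-l+\mathrm i\tau}2\big)}\right|^2 .$$
For $\alpha\ge l$, the weight $P_\alpha$ is increasing in $\alpha$ and comparable to $(1+\tau^2)^l$. So $\mathcal E_\alpha(\phi)$ is comparable to $\|\phi^{(l)}\|^2$, and \eqref{mellin} extends to $H^l_0(0,\infty)$.

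Let $X=\{\phi\in H_0^l(0,\infty):\phi|_Z=0\}$. Denote by $\Lambda_1(\alpha)\le\Lambda_2(\alpha)$ the first two min--max values of $\mathcal E_\alpha(\phi)/\|\phi\|^2$ on $X$. The subspace $X\cap C_c^\infty(0,\infty)$ is dense in $X$: truncate at infinity, approximate, and correct finitely many values by bump functions. Note that $\Lambda_1(\alpha)$ is nondecreasing for $\alpha\ge l$.

In the next two lemmas, $j$ is an integer with $a^2\le j\le2a^2$, and
$$\alpha=\beta-j,\qquad\sigma=\frac{\alpha^2}{\beta^2},\qquad\delta=\Big(\frac j{a^3}\Big)^{1/2}\in\big[a^{-1/2},\sqrt2\,a^{-1/2}\big].$$

\begin{lemma}\label{upper}
If $a$ is large and $l\ge l_0(a)$, then $\Lambda_1(\alpha)\le\sigma^l\exp(2\delta+C/a)$.
\end{lemma}

\begin{proof}
Choose an integer $\gamma\equiv j\pmod2$ with $|\gamma-\sqrt{aj}|\le1$. Put $p=(j-\gamma)/2$ and $q=(j+\gamma)/2$. The function $\phi(r)=r^{1/2-\gamma}J_\beta(r)$ belongs to $X$. Recall \cite[\S13.24]{Watson} that
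$$\M J_\beta(s)=2^{s-1}\frac{\Gamma\big(\frac{\beta+s}2\big)}{\Gamma\big(1+\frac{\beta-s}2\big)}\qquad(-\beta<\operatorname{Re}s<\tfrac12).$$
Since $\beta-\gamma=\alpha+2p$ and $\beta+\gamma=\alpha+2q$, formula \eqref{mellin} becomes
$$\mathcal E_\alpha(\phi)=\frac1{2\pi}\int_\R\frac{\prod_{m=0}^{p-1}\big((\alpha+1-l+2m)^2+\tau^2\big)}{\prod_{m=0}^{q-1}\big((\alpha+1+l+2m)^2+\tau^2\big)}\,d\tau .$$
The same formula with the explicit terms $\pm l$ deleted gives $\|\phi\|^2$. Replace $\tau$ by $l\tau$ and let $l\to\infty$ with $a$ and $j$ fixed. Then $\sigma^l\to e^{-2j/a}$. By dominated convergence, $\mathcal E_\alpha(\phi)/\|\phi\|^2$ tends to
$$U=\frac{\int_\R((a-1)^2+\tau^2)^p((a+1)^2+\tau^2)^{-q}\,d\tau}{\int_\R(a^2+\tau^2)^{-\gamma}\,d\tau}.$$

Let $\vartheta=(a+1)^2/(a-1)^2$. Bernoulli's inequality gives
$$1+\frac{\tau^2}{(a-1)^2}\le\Big(1+\frac{\tau^2}{(a+1)^2}\Big)^{\vartheta}.$$
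Put $\gamma'=q-\vartheta p$ and $I(x)=\int_\R(1+\tau^2)^{-x}d\tau=\sqrt{\pi/x}\,(1+O(1/x))$. We get
$$U\le(1-1/a)^{2p}(1+1/a)^{1-2q}\,\frac{I(\gamma')}{I(\gamma)} .$$
The logarithm of the first two factors is
$$-\frac{2j}a+\frac\gamma{a^2}+O(1/a)=-\frac{2j}a+\delta+O(1/a).$$
Moreover,
$$\gamma'=\gamma-\frac{4ap}{(a-1)^2}=\gamma\big(1-2\delta+O(1/a)\big),$$
so $\log(I(\gamma')/I(\gamma))=\delta+O(1/a)$. Hence $\log U\le-2j/a+2\delta+O(1/a)$. For each $a$ there are finitely many $j$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
We have $\Lambda_1(\alpha)\ge\sigma^l$. If $a$ is large, then for all $l\ge a^3$ we also have $\Lambda_2(\alpha)\ge\sigma^l(1+5\delta)$.
\end{lemma}

\begin{proof}
Let $\phi\in X\cap C_c^\infty(0,\infty)$. The function $\sqrt r\,J_\beta(r)$ solves $Q_\beta\psi=\psi$ and has constant sign on each component of $(0,\infty)\setminus Z$. Hence $\langle Q_\beta\phi,\phi\rangle\ge\|\phi\|^2$. Since $Q_\alpha=\sigma Q_\beta+(1-\sigma)Q_0$,
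\begin{equation}\label{sturm}
\langle Q_\alpha\phi,\phi\rangle\ge\sigma\|\phi\|^2+(1-\sigma)\langle Q_0\phi,\phi\rangle .
\end{equation}

Let $v(\xi)=\int_0^\infty\sqrt{\xi r}\,J_\alpha(\xi r)\phi(r)\,dr$ be the Hankel transform of $\phi$. This transform is unitary, and it exchanges $Q_\alpha$ with multiplication by the square of the variable. Together with \eqref{mellinQ}, this gives
\begin{align*}
\langle Q_\alpha\phi,\phi\rangle&=\|\xi v\|^2=\frac1{2\pi}\int_\R|\M v(\tfrac32+\mathrm i\tau)|^2d\tau,\\
\langle r^{-2}\phi,\phi\rangle&=\langle Q_\alpha^{-1}v,v\rangle=\frac1{2\pi}\int_\R\frac{|\M v(\tfrac32+\mathrm i\tau)|^2}{\alpha^2+\tau^2}\,d\tau .
\end{align*}
Change variables by $\xi^2=\sigma\varrho(x)$, where $\varrho(x)=e^{2\sqrt\delta\,x/l}$. Put
$$V(x)=\big(\sqrt\delta\,\xi/l\big)^{1/2}v(\xi),\qquad W=\varrho^{1/2}V .$$
Then $\|V\|=\|\phi\|$ and $\mathcal E_\alpha(\phi)=\sigma^l\int\varrho^l|V|^2$. Let $\widehat W$ be the unitary Fourier transform of $W$. As $Q_0=Q_\alpha-\alpha^2r^{-2}$, inequality \eqref{sturm} reads
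$$\int_\R(\varrho-1)|V|^2dx\ge(1-\sigma)\int_\R\frac{\eta^2}{\alpha^2\delta/l^2+\eta^2}|\widehat W(\eta)|^2d\eta .$$
It follows that
\begin{equation}\label{osc}
\frac{\sigma^{-l}\mathcal E_\alpha(\phi)-\|\phi\|^2}{\delta}\ge\int_\R\Phi|V|^2dx+\int_\R\Psi|\widehat W|^2d\eta,
\end{equation}
where
$$\Phi(x)=\frac{\varrho^l-1-l(\varrho-1)}\delta,\qquad\Psi(\eta)=\frac{l(1-\sigma)}\delta\cdot\frac{\eta^2}{\alpha^2\delta/l^2+\eta^2}.$$
Both functions are nonnegative, which proves the first assertion. We note also that $\delta\Phi\ge(\varrho-1)^2\ge(\varrho^{1/2}-1)^2$, so that
\begin{equation}\label{WV}
\|W-V\|^2\le\delta\int_\R\Phi|V|^2dx .
\end{equation}

Suppose that the second assertion fails along a sequence of triples $(a,l,j)$ with $a\to\infty$. For each triple there is a two-dimensional space of functions $V$ on which the right side of \eqref{osc} is at most $5\|V\|^2$. Along the sequence,
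$$\delta\to0,\qquad a^2\delta\to\infty,\qquad\alpha/l\sim a,\qquad l(1-\sigma)\sim2j/a=2a^2\delta^2 .$$
Hence $\Phi(x)\to2x^2$ and $\Psi(\eta)\to2\eta^2$ pointwise. Both $\Phi$ and $\Psi$ are monotone on each half-line.

Choose an orthonormal basis $V_1,V_2$ in each of these spaces. By the preceding facts and \eqref{WV}, the $L^2$ tails of $V_m$ and of $\widehat V_m$ are uniformly small. By the Riesz compactness criterion in its Fourier form \cite{Pego}, a subsequence of $(V_1,V_2)$ converges in $L^2$ to an orthonormal pair. By \eqref{WV} and Fatou's lemma, every $V$ in the span of the limit pair satisfies
$$2\int_\R x^2|V|^2dx+2\int_\R\eta^2|\widehat V|^2d\eta\le5\|V\|^2 .$$
This is impossible, because the second eigenvalue of $2(-d^2/dx^2+x^2)$ is $6$.
\end{proof}

\subsection{From spheres to smooth domains}

\begin{lemma}\label{holes}
Let $\alpha\ge l$ be an integer, $n=2\alpha+2$ and $\varepsilon>0$. There is a bounded connected smooth domain $\Omega\subset\R^n$ with
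$$\lambda_1\le\Lambda_1(\alpha)+\varepsilon,\qquad\lambda_2\ge\min\{\Lambda_2(\alpha),\Lambda_1(\alpha+1)\}-\varepsilon .$$
\end{lemma}

\begin{proof}
Let $\mathcal W$ be the space of all $u\in H^l(\R^n)$ whose trace vanishes on the spheres $|x|=r$, $r\in Z$. Expand $u\in\mathcal W$ in orthonormal spherical harmonics, $u=\sum_Yr^{(1-n)/2}\phi_Y(r)Y$. Since $n>2l$, the space $C_c^\infty(\R^n\setminus\{0\})$ is dense in $H^l(\R^n)$. So $\phi_Y\in X$, and
$$\mathcal A(u,u)=\sum_Y\mathcal E_{\alpha+\deg Y}(\phi_Y).$$
By the monotonicity of $\Lambda_1$, the second min--max value of $\mathcal A$ on $\mathcal W$ is at least
$$\Lambda:=\min\{\Lambda_2(\alpha),\Lambda_1(\alpha+1)\}.$$
Choose a radial function $u_0\in\mathcal W\cap C_c^\infty(\R^n)$ with Rayleigh quotient less than $\Lambda_1(\alpha)+\varepsilon/2$. Let $B$ be an open ball centred at $0$, of radius $R$, containing its support.

Let $\Sigma$ be a great subsphere of the unit sphere, of dimension $n-2l+1$. Let $(\mathcal R_m)$ be a dense sequence in $O(n)$, and put
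$$K_N=\bigcup_{m\le N}\ \bigcup_{r\in Z,\ r<R}r\mathcal R_m\Sigma,\qquad\Omega_N=B\setminus K_N .$$
The set $K_N$ is a finite union of compact submanifolds of codimension $2l-1\ge3$. Hence $\Omega_N$ is open and connected.

We claim that $u_0\in H_0^l(\Omega_N)$. Let $\chi_t$ be a cutoff equal to $1$ near $K_N$, supported in the $t$-neighbourhood of $K_N$, with derivatives of order $m$ bounded by a constant times $t^{-m}$. On that neighbourhood, $|u_0|$ is at most a constant times $t$. So $\|\chi_tu_0\|_{H^l}^2$ is at most a constant times $t^{2-2l}\,t^{2l-1}=t$. This proves the claim, and therefore
$$\lambda_1(\Omega_N)<\Lambda_1(\alpha)+\varepsilon/2 .$$

Next, let $u\in\bigcap_NH_0^l(\Omega_N)$. Since $2l>2l-1$, the trace on a submanifold of codimension $2l-1$ is bounded from $H^l$ to $L^2$. Hence
$$\int_\Sigma|u(r\mathcal Rx)|^2=0\qquad(r\in Z,\ r<R)$$
for $\mathcal R=\mathcal R_m$, and by continuity for every $\mathcal R\in O(n)$. Averaging over $O(n)$ shows that $u\in\mathcal W$.

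The spaces $H_0^l(\Omega_N)$ decrease, so $\lambda_2(\Omega_N)$ is nondecreasing. Suppose that its limit is finite. By Rellich's theorem, the first two eigenfunctions converge along a subsequence, weakly in $H^l$ and strongly in $L^2$, to an orthonormal pair in $\bigcap_NH_0^l(\Omega_N)\subset\mathcal W$. On the span of this pair, the Rayleigh quotient is at most $\lim_N\lambda_2(\Omega_N)$. Thus in all cases $\lim_N\lambda_2(\Omega_N)\ge\Lambda$.

Fix $N$ with $\lambda_2(\Omega_N)\ge\Lambda-\varepsilon$, and exhaust $\Omega_N$ by connected smooth subdomains. Their eigenvalues decrease to those of $\Omega_N$. A sufficiently large subdomain has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $a$ be large and $l\ge l_0(a)$. By Lemmas \ref{upper} and \ref{lower},
$$\frac{\Lambda_1(\beta-a^2)}{\Lambda_1(\beta-2a^2)}\ge\Big(\frac{1-a/l}{1-2a/l}\Big)^{2l}e^{-Ca^{-1/2}}\ge\exp\big(2a-Ca^{-1/2}\big).$$
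The left side is the product of the $a^2$ quotients $\Lambda_1(\alpha+1)/\Lambda_1(\alpha)$, where $\alpha=\beta-j$ and $a^2<j\le2a^2$. For one of these values of $\alpha$, therefore,
$$\frac{\Lambda_1(\alpha+1)}{\Lambda_1(\alpha)}\ge\exp\Big(\frac2a-Ca^{-5/2}\Big).$$
For the same $\alpha$, the two lemmas give
$$\frac{\Lambda_2(\alpha)}{\Lambda_1(\alpha)}\ge(1+5\delta)e^{-2\delta-C/a}\ge e^{2/a},$$
because $a^{-1/2}\le\delta\le\sqrt2\,a^{-1/2}$ and $a$ is large. We conclude by Lemma \ref{holes}, with $n=2\alpha+2$, a small $\varepsilon$, and a slightly larger $C$.
\end{proof}

\end{document}
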